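\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\mathcal S}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{The Number of Outcomes of Holevo Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gudder showed that a convex combination of pure Holevo instruments is an instrument whose channel has measure-and-prepare form, and he asked whether every mixed Holevo operation is a mixture of pure ones. We first show that, on interval effect algebras, the answer is no unless one of the two systems has a single state. We then ask how many outcomes are needed to produce all measure-and-prepare channels from an $m$-level to an $n$-level quantum system. For mixed Holevo instruments, this number is exactly $m^2$ when $n\ge3$. When $n=2$, it is exactly the largest finite number of zeros of a polynomial of degree $m$ on the sphere, which is at most $(m-1)^2+1$. For pure Holevo instruments, the number has order $m^2n^2$ and is at least $((m-1)(n-1)+1)^2$ when $m,n\ge8$. It follows that Carath\'eodory's bound for decompositions of separable states is asymptotically sharp. The proof also solves a problem of Chen and \DJ okovi\'c on faces of the set of separable states.
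\end{abstract}

\maketitle

\section{Introduction}

In this introduction we describe the results informally and compare them with earlier work. Precise definitions are given in Sections~2 and~3.

A \textit{pure Holevo operation} $\HH^{(a,\beta)}$ tests an effect $a$ and, if $a$ occurs, prepares the state $\beta$. An operation that is a finite sum of these is a \textit{mixed Holevo operation}. A \textit{pure Holevo instrument} measures an observable and prepares a state that depends on the outcome. A \textit{mixed Holevo instrument} is a convex combination of pure ones with a common outcome space. Gudder developed these notions on interval effect algebras. He proved that a mixed Holevo instrument is an instrument and computed its channel, which is a mixed Holevo operation \cite[Theorem~4.1]{gud}. He left open whether each mixed Holevo operation is a mixture of pure Holevo operations.

We study the converse of Gudder's theorem in quantitative form. The \textit{length} $\ell(\I)$ of a mixed Holevo operation is the least number of pure Holevo operations with sum $\I$. Its \textit{mixing length} $\mu(\I)$ is the least $k$ for which $\I$ is a mixture of operations of length at most $k$. For a channel, these are the least numbers of outcomes of a pure and of a mixed Holevo instrument that produce it. Equivalently, they count the classical messages needed to implement the channel without and with shared randomness. Gudder's question is whether $\mu(\I)\le1$ always holds. Section~2 gives a short proof that this fails whenever both systems have more than one state.

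Our main results concern operations from the Hilbert space $\C^m$ to $\C^n$, where $m,n\ge2$. Here the mixed Holevo channels are the entanglement breaking channels \cite{hsr}. Let $L(m,n)$ and $M(m,n)$ be the largest values of $\ell$ and $\mu$. Section~3 prepares a tool for bounding them from below. In Section~4 we prove that
\begin{equation}\label{eq11}
M(m,n)=\begin{cases}m^2&\text{if }n\ge3,\\ \delta(m)&\text{if }n=2,\end{cases}
\end{equation}
where $\delta(m)$ is the largest finite number of zeros that a real polynomial of degree at most $m$ can have on the sphere $S^2$. The number $\delta(m)$ has been studied in real algebraic geometry \cite{bdim}. It equals $2,5,10$ for $m=2,3,4$ and is smaller than $m^2$ for every $m\ge2$. The closest earlier results that we know are Ruskai's theorem on qubit channels, which gives $M(2,2)=2$ \cite{rus}, and an example of Horodecki, Shor and Ruskai, which gives $M(3,3)\ge4$ \cite{hsr}.

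Section~5 treats $L(m,n)$. This is also the largest number of product states needed to decompose a separable state on $\C^m\otimes\C^n$, that is, the largest \textit{separable rank} \cite{vm}. Carath\'eodory's theorem gives $L(m,n)\le m^2n^2$ \cite{hor}. The question of how long such decompositions must be goes back to \cite{dtt,loc}. The best general lower bound that we know is the dimension count $m^2n^2/(2m+2n-3)$, which applies only when the product states are required to be pure \cite{cd13}. Ha and Kye exceeded this count with examples of length $10$ in $\C^3\otimes\C^3$ and $\C^2\otimes\C^4$ \cite{hk1,hk2}. We prove, allowing arbitrary product states, that
\begin{equation}\label{eq12}
\bigl((m-1)(n-1)+1\bigr)^2\le L(m,n)\le m^2n^2\qquad(m,n\ge8)
\end{equation}
and that $L(m,n)\ge m^2n^2/18$ for all $m,n\ge2$. For $m=n$, this raises the lower bound from about $m^3/4$ to $(1-o(1))m^4$, which matches the upper bound. The exact value of $L(m,n)$ remains open. The main step is to compute the dimension of the polytope of separable states supported on a generic subspace of critical dimension. This solves Open Problem~1 of Chen and \DJ okovi\'c \cite{cd15} for any number of parties. An analogue of \eqref{eq12} for real polynomial moment problems was obtained by di~Dio and Kummer \cite{dk}.

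\section{Mixtures on Interval Effect Algebras}

We use the framework of \cite{gud}. An \textit{interval effect algebra} is an order interval $\E=[\theta,u]$ in an ordered linear space $V$ with zero $\theta$. We assume that $\E$ generates $V$ and carries a convex set of states $\St(\E)$ that is \textit{order-determining}, meaning that $a\le b$ exactly when $\alpha(a)\le\alpha(b)$ for all $\alpha\in\St(\E)$. States are regarded as linear functionals on $V$. An \textit{observable} is a finite family of effects with sum $u$.

Let $\E_1,\E_2$ be two such algebras. An \textit{operation} is an affine map $\I$ on $\St(\E_1)$ whose values have the form $\lambda\beta$ with $\lambda\in[0,1]$ and $\beta\in\St(\E_2)$. It is a \textit{channel} if all its values are states. An \textit{instrument} is a finite family of operations $\I_x$ whose sum $\overline{\I}$ is a channel. A \textit{mixture} of operations $\J_j$ is a finite sum $\sum\lambda_j\J_j$ with $\lambda_j\ge0$ and $\sum\lambda_j\le1$.

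For $a\in\E_1$ and $\beta\in\St(\E_2)$, the \textit{pure Holevo operation} $\HH^{(a,\beta)}$ sends $\alpha$ to $\alpha(a)\beta$. A \textit{mixed Holevo operation} is a sum
\begin{equation}\label{eq21}
\I=\sum_{i=1}^p\HH^{(a_i,\beta_i)},\qquad \widehat{\I}=\sum_{i=1}^pa_i\le u_1.
\end{equation}
Its \textit{length} $\ell(\I)$ is the least possible $p$. Its \textit{mixing length} $\mu(\I)$ is the least $k$ such that $\I$ is a mixture of mixed Holevo operations of length at most $k$. Clearly $\mu(\I)\le\ell(\I)$. A \textit{pure Holevo instrument} is a family $\{\HH^{(A_x,\beta_x)}\colon x\in\Omega\}$ in which $\{A_x\}$ is an observable. A \textit{mixed Holevo instrument} is a convex combination of pure Holevo instruments that have the same outcome space $\Omega$.

\begin{lem}\label{lem21}
Let $\Phi$ be a mixed Holevo channel.
{\rm(i)}\enspace If $\Phi=\sum\lambda_j\J_j$ is a mixture with all $\lambda_j>0$, then $\sum\lambda_j=1$ and each $\J_j$ is a channel.
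{\rm(ii)}\enspace $\Phi$ is the channel of a pure Holevo instrument with $k$ outcomes if and only if $\ell(\Phi)\le k$.
{\rm(iii)}\enspace $\Phi$ is the channel of a mixed Holevo instrument with $k$ outcomes if and only if $\mu(\Phi)\le k$.
\end{lem}
\begin{proof}
(i)\enspace For every state $\alpha$ we have $1=\sum\lambda_j\J_j(\alpha)(u_2)\le\sum\lambda_j\le1$, so equality holds term by term.
(ii)\enspace The operation \eqref{eq21} is a channel exactly when $\{a_i\}$ is an observable, and we may add outcomes with effect $\theta$.
(iii)\enspace This follows from (i) and (ii), since $\I\mapsto\overline{\I}$ is affine.
\end{proof}

The next result answers Gudder's question.

\begin{thm}\label{thm22}
Every mixed Holevo operation from $\E_1$ to $\E_2$ is a mixture of pure Holevo operations if and only if $\St(\E_1)$ or $\St(\E_2)$ has exactly one element.
\end{thm}
\begin{proof}
If $\St(\E_2)=\{\beta\}$, then \eqref{eq21} equals $\HH^{(\widehat{\I},\beta)}$. If $\St(\E_1)=\{\alpha\}$, it equals the mixture $\sum\alpha(a_i)\HH^{(u_1,\beta_i)}$. Otherwise, choose states $\beta_1\ne\beta_2$ on $\E_2$, and choose states $\alpha_1,\alpha_2$ and an effect $a$ on $\E_1$ with $\alpha_1(a)\ne\alpha_2(a)$. The channel $\Phi=\HH^{(a,\beta_1)}+\HH^{(u_1-a,\beta_2)}$ satisfies
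\begin{equation*}
\Phi(\alpha_1)-\Phi(\alpha_2)=\bigl[\alpha_1(a)-\alpha_2(a)\bigr](\beta_1-\beta_2)\ne0.
\end{equation*}
A pure Holevo operation that is a channel is constant. By Lemma~\ref{lem21}(i), $\Phi$ is not a mixture of pure Holevo operations.
\end{proof}

We now give upper bounds. For Hilbert spaces, these are the familiar arguments of \cite{dav,hor}.

\begin{lem}\label{lem23}
Every mixed Holevo operation satisfies $\mu(\I)\le\dim V_1$ and $\ell(\I)\le\dim V_1\dim V_2$.
\end{lem}
\begin{proof}
Write $\I$ as in \eqref{eq21} with all $a_i\ne\theta$, and let
\begin{equation*}
Q=\Bigl\{t\in[0,\infty)^p\colon\sum t_ia_i=\widehat{\I}\Bigr\}.
\end{equation*}
For each $i$ there is a state $\alpha$ with $\alpha(a_i)>0$, and then $t_i\le1/\alpha(a_i)$ on $Q$. Hence $Q$ is a polytope, and it contains $(1,\ldots,1)$. For $t\in Q$, the sum $\I_t=\sum\HH^{(t_ia_i,\beta_i)}$ is a mixed Holevo operation that depends affinely on $t$. At a vertex of $Q$, the $a_i$ with $t_i>0$ are linearly independent, because a relation among them would let us move $t$ in two opposite directions. Writing $(1,\ldots,1)$ as a convex combination of vertices gives the first bound. In the same way, at a vertex of $\{t\in Q\colon\I_t=\I\}$ the tensors $a_i\otimes\beta_i\in V_1\otimes V_2^*$ with $t_i>0$ are linearly independent. This gives the second bound.
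\end{proof}

\section{Rigid Sets}

From now on, $\E_1$ and $\E_2$ are the Hilbert space effect algebras of $\C^m$ and $\C^n$, where $m,n\ge2$, and states are density operators. Coordinates of vectors are numbered from $0$. We denote the largest values of $\ell$ and $\mu$ by $L(m,n)$ and $M(m,n)$. By Lemma~\ref{lem23},
\begin{equation}\label{eq31}
M(m,n)\le m^2,\qquad L(m,n)\le m^2n^2.
\end{equation}

Let $\Sep$ be the cone of finite sums $\sigma=\sum a_i\otimes\beta_i$, where $a_i\ge0$ acts on $\C^m$ and $\beta_i$ is a state on $\C^n$. The least number of terms is the \textit{length} $\ell(\sigma)$, and the partial trace $\widehat\sigma=\tr_2\sigma=\sum a_i$ is the \textit{marginal} of $\sigma$. The correspondence that takes $\sigma$ to the map $\rho\mapsto\tr_1[(\rho\otimes I)\sigma]$ is linear and injective, and it takes $a\otimes\beta$ to $\HH^{(a,\beta)}$. We use it to identify the mixed Holevo operations with the $\sigma\in\Sep$ that satisfy $\widehat\sigma\le I$. The channels are those with $\widehat\sigma=I$, and the two definitions of length agree. Length is unchanged by positive scaling and by exchanging the tensor factors. Hence $L(m,n)$ is the largest length in $\Sep$, and $L(m,n)=L(n,m)$.

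\begin{lem}\label{lem31}
{\rm(i)}\enspace The values $L(m,n)$ and $M(m,n)$ are attained by channels.
{\rm(ii)}\enspace Every $\sigma\in\Sep$ is a convex combination of elements of $\Sep$ that have marginal $\widehat\sigma$ and length at most $M(m,n)$.
\end{lem}
\begin{proof}
Let $\sigma=\sum a_i\otimes\beta_i$ and $T=\widehat\sigma$. Let $S$ be the inverse of $T^{1/2}$ on the range of $T$, extended by zero. Then $STS$ is the projection onto that range, and for any state $\beta$
\begin{equation*}
\Phi=\sum Sa_iS\otimes\beta_i+(I-STS)\otimes\beta
\end{equation*}
is a channel. Since $0\le a_i\le T$, we have $\sigma=R\Phi R$ for $R=T^{1/2}\otimes I$. Conjugation by $R$ does not increase length, so $\ell(\sigma)\le\ell(\Phi)$. By Lemma~\ref{lem21}(i), $\Phi$ is a convex combination of channels $\Phi_j$ of length at most $\mu(\Phi)$. Then $\sigma$ is a convex combination of the $R\Phi_jR$, which have marginal $T$ and length at most $\mu(\Phi)$. Both statements follow.
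\end{proof}

For nonzero $v\in\C^m$ and $w\in\C^n$, we call $P(v,w)=vv^*\otimes ww^*$ an \textit{elementary} operator. An \textit{elementary decomposition} of $\sigma\in\Sep$ is an expression of $\sigma$ as a sum of elementary operators. Suppose that $E(v,w)$ is bilinear in $(v,w)$, or bilinear in $(v,\overline w)$. Then $|E(v,w)|^2$ is a linear function of $P(v,w)$ and is nonnegative. Therefore, if the equation $E(v,w)=0$ holds for all terms of one elementary decomposition of $\sigma$, it holds for all terms of every elementary decomposition of $\sigma$. We say that such equations are \textit{inherited}.

A finite set $\{P_1,\ldots,P_N\}$ of elementary operators is \textit{rigid} if, for all $c_i\ge0$, each term in each elementary decomposition of $\sum c_iP_i$ is a multiple of some $P_i$. Faces with finitely many extreme rays are a standard source of lower bounds on length \cite{as,hk1,ds}. The next lemma records this idea and applies it to the mixing length as well.

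\begin{lem}\label{lem32}
If $\{P_1,\ldots,P_N\}$ is rigid, then
{\rm(i)}\enspace $L(m,n)\ge\dim\spn\{P_i\}$ and
{\rm(ii)}\enspace $M(m,n)\ge\dim\spn\{\widehat P_i\}$.
\end{lem}
\begin{proof}
Denote the two dimensions by $D$ and $D'$. Avoiding finitely many proper subspaces of $\R^N$, we can choose $c_i>0$ so that $\sigma=\sum c_iP_i$ is not in the span of fewer than $D$ of the $P_i$, and $\widehat\sigma$ is not in the span of fewer than $D'$ of the $\widehat P_i$.

Suppose that $a\ge0$ is nonzero, $\beta$ is a state and $\sigma-a\otimes\beta\in\Sep$. If $v,w$ are nonzero vectors in the ranges of $a,\beta$, then $\varepsilon vv^*\le a$ and $\varepsilon ww^*\le\beta$ for some $\varepsilon>0$. Hence $\sigma-\varepsilon^2P(v,w)\in\Sep$, and by rigidity $P(v,w)$ is a multiple of some $P_i$. As there are only finitely many $P_i$, both ranges are one-dimensional. Thus $a\otimes\beta$ is a multiple of some $P_i$. It follows that $\ell(\sigma)\ge D$, which proves (i).

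By Lemma~\ref{lem31}(ii), there are $\lambda>0$ and $\sigma'\in\Sep$ such that $\sigma-\lambda\sigma'\in\Sep$, the marginal of $\sigma'$ is $\widehat\sigma$, and $\ell(\sigma')\le M(m,n)$. By the previous paragraph, $\sigma'$ is a combination of at most $M(m,n)$ of the $P_i$. Taking marginals gives $M(m,n)\ge D'$.
\end{proof}

\section{Mixed Holevo Instruments}

This section proves \eqref{eq11}. For $n\ge3$ we construct a rigid set from the zeros of a harmonic polynomial. The polynomial is, up to normalization, the one that Wilmshurst used to show that a harmonic polynomial of degree $m$ can have $m^2$ zeros \cite{wil}. Let
\begin{equation*}
p(z)=i\bigl[z^m+(z-1)^m\bigr]=\sum_{j=0}^mp_jz^j,\qquad q(z)=z^m-(z-1)^m=\sum_{j=0}^{m-1}q_jz^j.
\end{equation*}
Define $\Gamma=\{z\in\C\colon p(z)=\overline{q(z)}\}$ and $v(z)=(1,z,\ldots,z^{m-1})$.

\begin{lem}\label{lem41}
{\rm(i)}\enspace $\Gamma$ has $m^2$ elements.
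{\rm(ii)}\enspace The matrices $v(z)v(z)^*$, $z\in\Gamma$, are linearly independent.
\end{lem}
\begin{proof}
(i)\enspace Put $A=z^m$ and $B=(z-1)^m$. The equation for $\Gamma$ is $\overline A-iA=\overline B+iB$, that is,
\begin{equation*}
(1-i)(\operatorname{Re}A+\operatorname{Im}A)=(1+i)(\operatorname{Re}B-\operatorname{Im}B).
\end{equation*}
This holds exactly when both sides vanish. The left side vanishes on the $m$ lines through $0$ with angles $-\pi/(4m)+j\pi/m$. The right side vanishes on the $m$ lines through $1$ with angles $\pi/(4m)+j\pi/m$. None of these lines is the real axis, and no line of the first family is parallel to a line of the second. Hence the two families meet in $m^2$ distinct points.

(ii)\enspace Since $p_m=2i$, the function $z^m$ agrees on $\Gamma$ with a polynomial in $z,\overline z$ of total degree less than $m$. By conjugation, so does $\overline z^{\,m}$. Induction on total degree shows that every polynomial in $z,\overline z$ agrees on $\Gamma$ with a combination of the monomials $z^j\overline z^{\,k}$, $0\le j,k<m$. These monomials are the entries of $v(z)v(z)^*$. Thus $\sum c_zv(z)v(z)^*=0$ implies $\sum c_zg(z)=0$ for every polynomial $g$, and interpolation gives $c_z=0$ for all $z\in\Gamma$.
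\end{proof}

\begin{thm}\label{thm42}
If $n\ge3$, then $M(m,n)=m^2$.
\end{thm}
\begin{proof}
For $z\in\Gamma$, let $w(z)=(1,z,p(z),0,\ldots,0)\in\C^n$ and $P_z=P(v(z),w(z))$. By \eqref{eq31} and Lemmas~\ref{lem32}(ii) and \ref{lem41}, it suffices to show that $\{P_z\}$ is rigid. Each pair $(v(z),w(z))$ satisfies
\begin{align}
v_{j+1}w_0&=v_jw_1\qquad(0\le j\le m-2),\label{eq41}\\
v_0w_2&=p_mv_{m-1}w_1+\sum_{j<m}p_jv_jw_0,\label{eq42}\\
v_0\overline w_2&=\sum_{j<m}q_jv_j\overline w_0,\label{eq43}
\end{align}
as well as $v_jw_k=0$ for all $j$ and all $k\ge3$. These equations are inherited, so they hold for every term $P(v,w)$ of an elementary decomposition of $\sum c_zP_z$.

Consider a term with $w_0\ne0$, and rescale so that $w_0=1$. Putting $z=w_1$, we obtain $v=v_0v(z)$ from \eqref{eq41}, so $v_0\ne0$. Then \eqref{eq42} gives $w_2=p(z)$, and \eqref{eq43} gives $z\in\Gamma$. The remaining coordinates of $w$ vanish, so the term is a multiple of $P_z$. The decomposition therefore has the form
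\begin{equation*}
\sum c_zP_z=\sum c_z'P_z+\sigma_0,
\end{equation*}
where $\sigma_0$ is the sum of the terms with $w_0=0$. Apply the linear map $a\otimes b\mapsto b_{00}a$, which annihilates $\sigma_0$. We obtain $\sum(c_z-c_z')v(z)v(z)^*=0$, so $c_z=c_z'$ by Lemma~\ref{lem41}(ii). Hence $\sigma_0=0$ and there are no terms with $w_0=0$.
\end{proof}

\begin{example}
The proof gives an explicit channel. Let $T=\sum_{z\in\Gamma}v(z)v(z)^*$ and put
\begin{equation*}
A_z=T^{-1/2}v(z)v(z)^*T^{-1/2},\qquad\beta_z=\frac{w(z)w(z)^*}{\|w(z)\|^2},\qquad\Phi=\sum_{z\in\Gamma}\HH^{(A_z,\beta_z)}.
\end{equation*}
Conjugation by $T^{-1/2}\otimes I$ preserves rigidity. Hence any mixed Holevo channel that occurs in a convex decomposition of $\Phi$ has the form $\sum c_zA_z\otimes\beta_z$. The $A_z$ are linearly independent and $\sum c_zA_z=I$, so all $c_z=1$. Thus $\Phi$ is an extreme point of the set of entanglement breaking channels. It needs $m^2$ outcomes, although its output is supported on three dimensions.\hfill\qedsymbol
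\end{example}

We now take $n=2$. The pure states on $\C^2$ are the matrices
\begin{equation*}
\beta_x=\frac12\begin{pmatrix}1+x_3&x_1-ix_2\\x_1+ix_2&1-x_3\end{pmatrix},\qquad x\in S^2\subseteq\R^3.
\end{equation*}
Let $\delta(m)$ be the largest number of zeros on $S^2$ of a real polynomial $f(x)$ of degree at most $m$ that has only finitely many zeros there. If $\beta_x=ww^*$, then $1,x_1,x_2,x_3$ are Hermitian forms in the unit vector $w$. Hence $f(x)=F(w,\overline w)$, where $F(w,w')$ is a form of bidegree $(m,m)$ that is real when $w'=\overline w$.

We need one standard fact about a reduced curve $C$ on a smooth complex surface $X$ \cite[Proposition~9.3.48]{laz}. If $\nu\colon\widetilde C\to C$ is the normalization, then there is an ideal sheaf $\mathcal A$ on $X$, called the \textit{adjoint ideal}, whose zero set is the singular set of $C$ and which fits in an exact sequence
\begin{equation}\label{eq44}
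0\to\OO_X(K_X)\to\mathcal A\otimes\OO_X(K_X+C)\to\nu_*\OO_{\widetilde C}(K_{\widetilde C})\to0.
\end{equation}
Here $K$ denotes the canonical class.

\begin{lem}\label{lem43}
Let $f$ have degree at most $m$ and exactly $k<\infty$ zeros on $S^2$, represented by unit vectors $w^1,\ldots,w^k\in\C^2$.
{\rm(i)}\enspace $k\le(m-1)^2+1$.
{\rm(ii)}\enspace Forms of bidegree $(m-1,m-1)$ can take arbitrarily prescribed values at the $k$ points $(w^j,\overline{w^j})$.
\end{lem}
\begin{proof}
Let $C$ be the reduced curve $F=0$ in $X=\PP^1\times\PP^1$. It is invariant under the antiholomorphic involution $\tau(w,w')=(\overline{w'},\overline w)$, so it has bidegree $(e,e)$ with $1\le e\le m$. The zeros of $f$ are the fixed points of $\tau$ on $C$. Near a smooth fixed point of an invariant curve, the fixed points form an arc. Since $k$ is finite, every fixed point on $C$ is singular, and the same is true for each invariant component of $C$.

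(i)\enspace An invariant irreducible component has some bidegree $(b,b)$. By the genus formula, it has at most $(b-1)^2$ singular points. The other components come in pairs $D,\tau D$ of bidegrees $(s,t),(t,s)$, and for such a pair we put $b=s+t$. The fixed points on the pair lie in $D\cap\tau D$, so by B\'ezout's theorem there are at most $s^2+t^2$ of them. If $st=0$, irreducibility gives $b=1$ and $s^2+t^2=1$. Otherwise,
\begin{equation*}
(b-1)^2+1-s^2-t^2=2(s-1)(t-1)\ge0.
\end{equation*}
In all cases, the contribution is at most $g(b)=(b-1)^2+1$. The numbers $b$ add up to $e$, and $g(b+b')-g(b)-g(b')=2bb'-2\ge0$. Hence $k\le g(e)\le g(m)$.

(ii)\enspace Tensor \eqref{eq44} with $\OO(1,1)$. Since $K_X$ has bidegree $(-2,-2)$, the first term becomes $\OO(-1,-1)$, whose $H^1$ vanishes. By Serre duality, $H^1$ of the last term is dual to $H^0(\widetilde C,\nu^*\OO(-1,-1))$. This vanishes because the bundle has negative degree on every component. Therefore $H^1(X,\mathcal A\otimes\OO(e-1,e-1))=0$, so restriction of sections of $\OO(e-1,e-1)$ to the finite scheme defined by $\mathcal A$ is surjective. In particular, forms of bidegree $(e-1,e-1)$ take arbitrary values at the singular points of $C$. Multiplying by $(w_0w_0'+w_1w_1')^{m-e}$, which equals $1$ at each $(w^j,\overline{w^j})$, completes the proof.
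\end{proof}

The upper bound in the next theorem uses the principle that semialgebraic optimization problems are generically well behaved \cite{dil}. We need only the fact that a semialgebraic function on an open subset of a Euclidean space is $C^2$ on a dense open subset \cite[Chapter~7]{vdd}.

\begin{thm}\label{thm44}
$M(m,2)=\delta(m)$.
\end{thm}
\begin{proof}
We first show that $M(m,2)\ge\delta(m)$. Let $f$ have degree at most $m$ and exactly $\delta(m)$ zeros, represented by unit vectors $w^j$. The complement of a finite set in $S^2$ is connected, so we may assume $f\ge0$. Define
\begin{equation*}
y(w)=(w_0^{m-1},w_0^{m-2}w_1,\ldots,w_1^{m-1}),\qquad P_j=P(y(w^j),w^j).
\end{equation*}
For nonzero $w\in\C^2$, equations \eqref{eq41} say precisely that $v$ is a multiple of $y(w)$. They are inherited, so each term of an elementary decomposition of $\sum c_jP_j$ is a positive multiple of $P(y(w),w)$ for some unit vector $w$. The entries of $P(y(w),w)$ include all monomials of bidegree $(m,m)$ in $(w,\overline w)$. Hence there is a linear functional that takes the value $F(w,\overline w)\ge0$ at each $P(y(w),w)$. It vanishes on $\sum c_jP_j$, so it vanishes on each term. Thus $\{P_j\}$ is rigid. The entries of $\widehat P_j$ are the monomials of bidegree $(m-1,m-1)$ evaluated at $(w^j,\overline{w^j})$. By Lemma~\ref{lem43}(ii), the $\widehat P_j$ are linearly independent, and Lemma~\ref{lem32}(ii) gives $M(m,2)\ge\delta(m)$.

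For the reverse inequality, note that the elements of $\Sep$ with trace at most $c$ and length at most $k$ form a compact set. Since lengths are bounded, $\Sep$ is closed. It is also the image of a polynomial map, so it is semialgebraic. For positive definite $T$ on $\C^m$ and self-adjoint $W$ on $\C^m\otimes\C^2$, define
\begin{equation*}
h(T,W)=\min\bigl\{\tr(W\sigma)\colon\sigma\in\Sep,\ \widehat\sigma=T\bigr\}.
\end{equation*}
This function is continuous, because $h(T,W)=h(I,RWR)$ for $R=T^{1/2}\otimes I$. It is semialgebraic by the Tarski--Seidenberg theorem, so it is $C^2$ on a dense open set $G$.

Fix $(T,W)\in G$ and let $\sigma$ be a minimizer. The function $W'\mapsto\tr(W'\sigma)-h(T,W')$ is nonnegative and vanishes at $W$, so $\sigma=\nabla_Wh(T,W)$. Hence on $G$ the minimizer is unique and is a $C^1$ function of $(T,W)$. Let $\Lambda$ be its derivative with respect to $T$ at the chosen point. Put $Y=\nabla_Th(T,W)$ and $W_0=W-Y\otimes I$. For elementary $P$ and $s\ge0$ we have
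\begin{equation*}
h(T+s\widehat P,W)\le\tr\bigl[W(\sigma+sP)\bigr]=h(T,W)+s\tr(WP).
\end{equation*}
Differentiating at $s=0$ gives $\tr(W_0P)\ge0$. Since $h$ is positively homogeneous of degree one in $T$, we also have $\tr(YT)=h(T,W)$, so $\tr(W_0\sigma)=0$.

Call an elementary operator $P$ \textit{tight} if $\tr(W_0P)=0$. Every term of an elementary decomposition of $\sigma$ is tight. On operators with a given marginal, the functionals defined by $W$ and $W_0$ differ by a constant. Hence if $P$ is tight, then $\sigma+sP$ is a minimizer for $(T+s\widehat P,W)$ whenever $s\ge0$. For small $s$ this pair lies in $G$, and differentiation gives
\begin{equation}\label{eq45}
P=\Lambda(\widehat P)\qquad\text{for every tight }P.
\end{equation}
Choose tight operators $Q_i=\widehat Q_i\otimes\gamma_i$, with $\gamma_i$ pure states, whose marginals form a basis for the span of the marginals of all tight operators. If $P=\widehat P\otimes\beta_x$ is tight and $\widehat P=\sum c_i\widehat Q_i$, then \eqref{eq45} gives
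\begin{equation*}
\sum c_i\widehat Q_i\otimes(\beta_x-\gamma_i)=P-\Lambda(\widehat P)=0.
\end{equation*}
Some $c_i$ is nonzero, so $\beta_x=\gamma_i$ for that $i$. Thus only finitely many $x\in S^2$ occur in tight operators.

Now consider the $m\times m$ matrix $B(x)=\tr_2[W_0(I\otimes\beta_x)]$. It is affine in $x$, and for $x\in S^2$ we have $v^*B(x)v=\tr[W_0(vv^*\otimes\beta_x)]\ge0$. Hence $\det B(x)$ is a real polynomial of degree at most $m$ whose zeros on $S^2$ are exactly the points that occur in tight operators. There are therefore at most $\delta(m)$ such points. Collecting the terms of $\sigma$ that have the same $\beta_x$, we obtain $\ell(\sigma)\le\delta(m)$.

Finally, let $W$ be arbitrary and choose $(T_j,W_j)\in G$ converging to $(I,W)$. A subsequence of the corresponding minimizers converges to a channel $\Phi$ with $\ell(\Phi)\le\delta(m)$ and $\tr(W\Phi)=h(I,W)$. Thus every real linear functional attains its minimum over the mixed Holevo channels on the compact set of channels of length at most $\delta(m)$. By the separation theorem, every mixed Holevo channel lies in the convex hull of this set. Lemma~\ref{lem31}(i) now gives $M(m,2)\le\delta(m)$.
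\end{proof}

Combining the last two theorems with Lemmas~\ref{lem21}(iii), \ref{lem31}(i) and \ref{lem43}(i), we obtain a sharp converse of \cite[Theorem~4.1]{gud} for channels.

\begin{cor}\label{cor45}
Every entanglement breaking channel from $\C^m$ to $\C^n$ is the channel of a mixed Holevo instrument with $k$ outcomes if and only if either $n\ge3$ and $k\ge m^2$, or $n=2$ and $k\ge\delta(m)$. In particular, fewer than $m^2$ outcomes suffice if and only if $n=2$.
\end{cor}

\begin{example}
For $m=2$, Theorem~\ref{thm44} and Lemma~\ref{lem43}(i) show that two outcomes suffice, in agreement with \cite{rus}. Brugall\'e, Degtyarev, Itenberg and Mangolte show that $\delta(3)=5$, $\delta(4)=10$ and $\delta(2k)\le3k^2-2k+2$ \cite[Proposition~6.4 and Corollary~2.6]{bdim}. Hence $M(3,2)=5$ and $M(4,2)=10$, whereas $M(3,3)=9$ and $M(4,3)=16$. We know no closed formula for $\delta(m)$. For a simple lower bound, let $g$ be a real polynomial of degree $k=\lfloor m/2\rfloor$ with $k$ distinct roots in $(0,1/2)$. Then $g(x_1)^2+g(x_2)^2$ has exactly $2k^2$ zeros on $S^2$, so
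\begin{equation}\label{eq46}
M(m,2)\ge2\lfloor m/2\rfloor^2.
\end{equation}
Thus the number of outcomes grows quadratically even for a qubit output.\hfill\qedsymbol
\end{example}

\section{Pure Holevo Instruments}

To bound $L(m,n)$, we use the finitely many product vectors in a generic subspace of suitable dimension, as in \cite{cd15}. The difficulty is to show that their projections are as independent as possible. We first show that independence holds after the vectors and their conjugates are paired in a suitable order. We then use monodromy to remove the reordering.

A family of vectors in an $r$-dimensional space is in \textit{general position} if each subfamily with at most $r$ members is linearly independent. The symmetric group $S_k$ acts on $(\C^r)^{\otimes k}$ by permuting factors. We write $[\lambda]$ for its irreducible representation indexed by a partition $\lambda$ of $k$. \textit{Gamas's theorem} \cite{gam,ber} states that $x_1\otimes\cdots\otimes x_k$ has a nonzero $[\lambda]$-isotypic component if and only if the $x_i$ can be divided into linearly independent families whose sizes are the column lengths of $\lambda$.

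\begin{lem}\label{lem51}
Let $k\le r^2$, and let $x_1,\ldots,x_k$ and $y_1,\ldots,y_k$ be two families in general position in $\C^r$. Then there is a permutation $\pi$ such that the vectors $x_i\otimes y_{\pi(i)}$ are linearly independent.
\end{lem}
\begin{proof}
Choose a partition $\lambda$ of $k$ whose diagram fits in an $r\times r$ square, and let $\lambda'$ be its transpose. Let $\mathcal X$ and $\mathcal Y$ be the $S_k$-submodules generated by $x_1\otimes\cdots\otimes x_k$ and $y_1\otimes\cdots\otimes y_k$. By Gamas's theorem, $\mathcal X$ contains a copy of $[\lambda]$ and $\mathcal Y$ contains a copy of $[\lambda']\cong[\lambda]\otimes\mathrm{sgn}$. Since $[\lambda]$ is self-dual, $\mathcal X\otimes\mathcal Y$ with the diagonal action contains the sign representation. The antisymmetrizer for this action is therefore nonzero on one of the spanning vectors
\begin{equation*}
(x_{\pi_1(1)}\otimes\cdots\otimes x_{\pi_1(k)})\otimes(y_{\pi_2(1)}\otimes\cdots\otimes y_{\pi_2(k)}),\qquad\pi_1,\pi_2\in S_k.
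\end{equation*}
Regrouping the factors identifies the diagonal action with the permutation action on $(\C^r\otimes\C^r)^{\otimes k}$. Hence the exterior product of the vectors $x_{\pi_1(i)}\otimes y_{\pi_2(i)}$ is nonzero, and we may take $\pi=\pi_2\pi_1^{-1}$.
\end{proof}

Let $X\subseteq\PP(\C^d)$ be an irreducible projective variety of positive dimension and degree $N$ that lies in no hyperplane. Put $r=d-\dim X$ and assume $r\ge2$. It is classical that $N\ge r$ and that the Grassmannian of $r$-dimensional subspaces of $\C^d$ has a nonempty Zariski open subset $U$ with the following properties.
\begin{itemize}
\item[(U1)] For $J\in U$, the space $\PP(J)$ meets $X$ transversally in $N$ points $[z_1],\ldots,[z_N]$, and the vectors $z_i$ are in general position in $J$.
\item[(U2)] Continuation along loops in $U$ induces all permutations of these $N$ points.
\end{itemize}
For curves, these are the general position theorem and the monodromy statement underlying Harris's uniform position theorem \cite[Chapter~III, \S1]{acgh}. The general case follows by letting $J$ vary in a fixed general subspace of dimension $r+1$, whose intersection with $X$ is an irreducible curve that spans it \cite[Proposition~18.10]{har}.

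\begin{thm}\label{thm52}
Let $k=\min\{N,r^2\}$. For every $J\in U$ outside a closed set of measure zero, any $k$ of the operators $z_iz_i^*$ are linearly independent. The real span of all $N$ operators then has dimension $k$.
\end{thm}
\begin{proof}
Let $\widetilde U$ be the finite covering space of $U$ whose points $\xi$ consist of a subspace $J$ together with an ordering of its $N$ intersection points. By (U2), $\widetilde U$ is a connected complex manifold. Locally we can choose the representatives $z_i(\xi)$ to be holomorphic. Let $\mathcal B$ be the set of pairs $(\xi,\eta)$ for which the matrices
\begin{equation*}
z_i(\xi)z_i(\eta)^*,\qquad i=1,\ldots,k,
\end{equation*}
are linearly dependent over $\C$. This condition does not depend on the representatives. Locally it is the vanishing of finitely many minors, each holomorphic in $\xi$ and antiholomorphic in $\eta$. Hence $\mathcal B$ is a closed analytic subset of $\widetilde U\times\widetilde U$, where the second factor has the conjugate complex structure.

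Fix $\xi$ with subspace $J$. By (U1), Lemma~\ref{lem51} applies to the vectors $z_i(\xi)\in J$ and $\overline{z_i(\xi)}\in\overline J$, $i\le k$. It gives a reordering $\eta$ of $\xi$ with $(\xi,\eta)\notin\mathcal B$. Thus $\mathcal B$ is a proper analytic subset of a connected manifold, and so it has empty interior.

Let $O$ be a small coordinate ball in $\widetilde U$. One of the minors $g(\xi,\eta)$ is not identically zero on $O\times O$. The Taylor coefficients of $g(\xi,\xi)$ in $\xi,\overline\xi$ are those of $g(\xi,\eta)$ in $\xi,\overline\eta$. Hence $g(\xi,\xi)$ is a nonzero real-analytic function on $O$. It follows that $\{\xi\colon(\xi,\xi)\in\mathcal B\}$ is closed and has measure zero, and the same holds for its image in $U$. If $J$ is outside this image, the first $k$ operators $z_iz_i^*$ are independent for every ordering. The last statement follows because the self-adjoint operators supported on $J$ form a real space of dimension $r^2$.
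\end{proof}

We apply this to the Segre variety of product vectors in $\C^{d_1}\otimes\cdots\otimes\C^{d_t}$, where $t\ge2$ and all $d_j\ge2$. In this case
\begin{equation}\label{eq51}
r=\prod d_j-\sum(d_j-1),\qquad N=\frac{\bigl(\sum(d_j-1)\bigr)!}{\prod(d_j-1)!}.
\end{equation}
The separable states supported on $J\in U$ form a polytope $\Pi$ whose vertices are the $N$ states $z_iz_i^*/\|z_i\|^2$. Open Problem~1 of \cite{cd15} asks for its dimension. Since the vertices have trace one, Theorem~\ref{thm52} gives the answer.

\begin{cor}\label{cor53}
For almost every $J$, we have $\dim\Pi=\min\{N,r^2\}-1$, and $\Pi$ is a simplex if and only if $N\le r^2$.
\end{cor}

For instance, in $\C^4\otimes\C^4$ the polytope is a simplex with $20$ vertices. This corrects a remark in \cite{cd15} that $\Pi$ cannot be a simplex when $N\ge\prod d_j$. We now prove \eqref{eq12}.

\begin{thm}\label{thm54}
Let $r=(m-1)(n-1)+1$ and $N(m,n)=\binom{m+n-2}{m-1}$.
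{\rm(i)}\enspace $L(m,n)\ge\min\{N(m,n),r^2\}$.
{\rm(ii)}\enspace If $m,n\ge8$, then $r^2\le L(m,n)\le m^2n^2$. In particular, $L(m,n)/(m^2n^2)\to1$ as $\min\{m,n\}\to\infty$.
{\rm(iii)}\enspace $L(m,n)\ge m^2n^2/18$ for all $m,n\ge2$.
\end{thm}
\begin{proof}
(i)\enspace The numbers $r$ and $N(m,n)$ are those of \eqref{eq51} for $\C^m\otimes\C^n$. Choose $J$ as in Theorem~\ref{thm52}. The condition $v\otimes w\in J$ is a system of bilinear equations, so it is inherited. The only product vectors in $J$ are the multiples of the $z_i$. Hence $\{z_iz_i^*\}$ is rigid, and Lemma~\ref{lem32}(i) applies.

(ii)\enspace For $m=n=8$ we have $N=3432$ and $r^2=2500$. Suppose that $m,n\ge8$ and we replace $m$ by $m+1$. Then $N$ is multiplied by $(m+n-1)/m\ge1+7/m$, while $r^2$ is multiplied by at most $m^2/(m-1)^2\le1+3/m$. By symmetry and induction, $N\ge r^2$ for all $m,n\ge8$. The result follows from (i) and \eqref{eq31}.

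(iii)\enspace By symmetry we may assume $n\le m$. If $n=2$, then \eqref{eq46} gives
\begin{equation*}
L(m,2)\ge M(m,2)\ge2(m/3)^2=m^2n^2/18.
\end{equation*}
If $n\ge3$, then $r^2\ge(2/3)^4m^2n^2\ge m^2n^2/18$. Moreover, $N(m,3)=m(m+1)/2\ge9m^2/18$, and for $3\le j<m$
\begin{equation*}
\frac{N(m,j+1)}{N(m,j)}=\frac{m+j-1}{j}\ge2\ge\frac{(j+1)^2}{j^2}.
\end{equation*}
Hence $N(m,n)\ge m^2n^2/18$, and (i) completes the proof.
\end{proof}

By Lemmas~\ref{lem21}(ii) and \ref{lem31}(i), $L(m,n)$ is the least number of outcomes with which pure Holevo instruments produce all entanglement breaking channels. Restricting the terms to have rank one can only lengthen a decomposition. The lower bounds in Theorem~\ref{thm54} therefore also hold for decompositions of separable states into pure product states, and for representations of entanglement breaking channels by rank-one Kraus operators.

\begin{example}
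Let $m=n=8$. The dimension count of \cite{cd13} gives a separable state that needs at least $142$ pure product states, and Carath\'eodory's upper bound is $4096$. Theorem~\ref{thm54} gives a state that needs at least $2500$ product states, pure or not. It also gives a channel for which every pure Holevo instrument has at least $2500$ outcomes, although a mixed Holevo instrument with $64$ outcomes produces the same channel. For general $m=n\ge3$, the worst entanglement breaking channel costs exactly $2\log_2m$ classical bits with shared randomness, and $4\log_2m-o(1)$ bits without it.\hfill\qedsymbol
\end{example}

\begin{example}
For $t$ qubits, \eqref{eq51} gives $r=2^t-t$ and $N=t!$. If $t\ge9$, then $t!\ge4^t\ge r^2$, so $\dim\Pi=r^2-1$ for almost every $J$. A state in $\Pi$ can be decomposed only into product states that are vertices of $\Pi$. Hence almost every state in $\Pi$ needs $(2^t-t)^2$ product states. Carath\'eodory's bound $4^t$ is thus asymptotically sharp here as well, whereas the dimension count of \cite{cd13} gives $4^t/(2t+1)$.\hfill\qedsymbol
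\end{example}

\end{document}
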